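\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Split Forms and Waring's Problem in Semiprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a sum of $n$ non-zero integral forms of degree $d$ in disjoint sets of variables. We prove that, under the usual local conditions, $F$ has infinitely many zeros with semiprime coordinates once $n\geq 2d\log d+4d\log\log d+O(d)$. No assumption is made on the singularities of the summands. With the same bound on $n$, every large integer is a sum of $n$ $d$-th powers of semiprimes. For diagonal equations in $(2+o(1))d\log d$ variables, all but $o(d)$ of the coordinates can be taken to be prime. The leading constant is half of the one in Hua's bound for the Waring--Goldbach problem.
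\end{abstract}

\section{Introduction}

Let $F\in\mathbb{Z}[x_1,\ldots,x_b]$ be a homogeneous form of degree $d\geq3$. We study the equation
\begin{equation}\label{main}
F(\mathbf{x})=0
\end{equation}
in semiprimes, that is, in products of two primes which may be equal. We work under the following hypothesis.
\medskip

\noindent\textbf{Local conditions ($\star$).} The form $F$ has a non-singular zero in $(0,1)^b$, and one in $(\mathbb{Z}_p^\times)^b$ for each prime $p$.
\medskip

Write $V_F^*\subseteq\mathbb{A}^b_{\mathbb{C}}$ for the zero locus of $\nabla F$. B. Cook and \'A. Magyar \cite{CM} solved (\ref{main}) in primes under ($\star$) when $\operatorname{codim}V_F^*$ exceeds a bound of tower type in $d$. S. Yamagishi reached an exponential bound by passing to semiprimes.

\begin{thm}\cite[Theorem 1.3]{Y}\label{thmY}
If $F$ satisfies \textnormal{($\star$)} and $\operatorname{codim}V_F^*>4^d\cdot8(2d-1)$, then (\ref{main}) has infinitely many solutions in semiprimes.
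\end{thm}

Exponential bounds are now known for primes as well, by work of S. Yamagishi \cite{Y2} and of J. Liu and L. Zhao \cite{LZ}. For non-singular $F$ and $d\geq4$, Y. Diao and S. Yamagishi \cite{DY} need $24d^42^d$ variables. For integer solutions, Y. Diao and L. Wurzinger \cite{DW} need $\operatorname{codim}V_F^*\geq2^{d+1}-3$.

Far fewer variables suffice when $F$ is diagonal. Let $H(d)$ be the least $n$ such that every large integer satisfying the congruence conditions (\ref{cong}) below is a sum of $n$ $d$-th powers of primes. L. K. Hua \cite{H} proved that $H(d)\leq(4+o(1))d\log d$, and A. V. Kumchev and T. D. Wooley sharpened the lower order terms.

\begin{thm}\cite{KW}\label{thmKW}
For large $d$ we have $H(d)\leq(4d-2)\log d-(2\log2-1)d-3$.
\end{thm}

With unrestricted variables, T. D. Wooley \cite{W} showed that $(1+o(1))d\log d$ powers suffice, and S. Chow and R. Dietmann \cite{CD} recently reduced this to $O(d)$. Both arguments use variables with many prime factors, so they do not apply to semiprimes.

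In this paper we show that a second prime factor halves the constant in Theorem \ref{thmKW}. We do this for a class of forms containing the diagonal ones. We say that $F$ \emph{splits into $n$ parts} if
$$
F(\mathbf{x})=F_1(\mathbf{x}_1)+\cdots+F_n(\mathbf{x}_n),
$$
where $\mathbf{x}_1,\ldots,\mathbf{x}_n$ partition the variables and each $F_i$ is a non-zero form. The parts may have any number of variables and any singularities. In the next two statements $C$ is a sufficiently large absolute constant.

\begin{thm}\label{thmA}
Suppose that $F$ satisfies \textnormal{($\star$)} and splits into $n$ parts, where
\begin{equation}\label{nbound}
n\geq2d\log d+4d\log\log d+Cd.
\end{equation}
Then (\ref{main}) has infinitely many solutions in semiprimes.
\end{thm}

\begin{thm}\label{thmB}
Suppose that (\ref{nbound}) holds. Then every sufficiently large integer is a sum of $n$ $d$-th powers of semiprimes.
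\end{thm}

No congruence condition is needed in Theorem \ref{thmB}. In Section \ref{secfinal} we also prove a more precise result for diagonal equations, Theorem \ref{thmC}. It shows that with $(2+o(1))d\log d$ variables, all but $O(d/\log d)$ of them can be taken prime, and the others semiprime.

The minor arcs argument is an adaptation of the one by which I. M. Vinogradov \cite{Vi} obtained the bound $(2+o(1))d\log d$ for unrestricted variables; see also \cite[Chapter 7]{V}. The central device is his: a block of variables, lying in short intervals of diminishing size, is multiplied by a common prime. Our contribution is to observe that this is the only multiplicative structure required, and to carry the argument out with prime vectors and arbitrary forms in place of integers and $d$-th powers. For this we place each prime vector on a line segment found by the pigeonhole principle, so no information on primes in short intervals is used. We then treat the major arcs with five prime variables, and use the second prime factor of the other coordinates to solve the local problems.

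These results fall short of the main goals in the subject. We do not improve the bounds for forms which do not split, and we do not improve $H(d)$, since the common prime factor is essential to the argument. The solutions we construct are also sparse, so we do not obtain the expected order of magnitude for their number.

Sections \ref{secprelim}, \ref{secminor} and \ref{secmajor} establish a general statement, Theorem \ref{general}, by the Hardy--Littlewood circle method. They contain the preliminaries, the minor arcs estimate and the major arcs estimate respectively. The results above are deduced in Section \ref{secfinal}.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb{Z}$. A \emph{prime vector} is one whose coordinates are all prime. A \emph{unit solution} over a ring is one whose coordinates are all units. Estimates involving $\varepsilon$ hold for every $\varepsilon>0$.

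\section{Preliminaries}\label{secprelim}

Fix an integer $D$ with $1\leq D\leq d$, and put
\begin{equation}\label{tu}
t=\Big\lceil\frac{2d}{D}\log(100d)\Big\rceil,\qquad u=\lceil d\log(100dD^2)\rceil,\qquad n(d,D)=2u+t+5.
\end{equation}
Note that $t\geq5$. Let $k\geq t+2u$. Let $a_1,\ldots,a_5$ be non-zero integers, and let $G_1,\ldots,G_k$ be non-zero integral forms of degree $d$ in disjoint sets of variables $\mathbf{y}_1,\ldots,\mathbf{y}_k$. Fix $\xi_1,\ldots,\xi_5>0$ and put $\kappa=a_1\xi_1^d+\cdots+a_5\xi_5^d$. Implicit constants in Sections \ref{secprelim}--\ref{secmajor} may depend on these data and on $\varepsilon$.

\begin{thm}\label{general}
Let $P$ be sufficiently large in terms of the data above, and suppose that $N=\kappa P^d$ is an integer. Suppose that
\begin{equation}\label{localeq}
\sum_{i=1}^5a_iz_i^d+\sum_{j=1}^kG_j(\mathbf{y}_j)=N
\end{equation}
has a unit solution over $\mathbb{Z}_p$ for every prime $p$. Then there are primes $m,z_1,\ldots,z_5$ with $z_i\asymp P$, and prime vectors $\mathbf{y}_1,\ldots,\mathbf{y}_k$, such that
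\begin{equation}\label{globaleq}
\sum_{i=1}^5a_iz_i^d+\sum_{j=1}^tG_j(m\mathbf{y}_j)+\sum_{j=t+1}^kG_j(\mathbf{y}_j)=N.
\end{equation}
\end{thm}

Lemma \ref{series} below provides a modulus $W$ depending only on $d$ and $a_1,\ldots,a_5$. By the hypothesis and the Chinese remainder theorem, we can choose vectors $\mathbf{r}_j$ of units modulo $W$ such that
\begin{equation}\label{modW}
\sum_{i=1}^5a_iz_i^d\equiv N-\sum_{j=1}^kG_j(\mathbf{r}_j)\pmod W
\end{equation}
has a unit solution. There are finitely many possibilities for the $\mathbf{r}_j$, so our estimates are uniform in this choice.

We first replace each $G_j$ by a polynomial in one variable.

\begin{lem}\label{segment}
Let $G$ be a non-zero integral form of degree $d$ in $b$ variables, and let $\mathbf{r}$ be a vector of units modulo $W$. Let $Y$ be large and $1\leq L\leq Y$. Then there are $\mathbf{y}^0,\mathbf{w}\in\mathbb{Z}^b$ and a set $\mathcal{V}\subseteq[0,L]\cap\mathbb{Z}$, with $|\mathcal{V}|\gg L(\log Y)^{-b}$, such that on writing
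$$
g(v)=G(\mathbf{y}^0+v\mathbf{w})=c_0+c_1v+\cdots+c_dv^d
$$
the following hold.
\begin{enumerate}
\item[(i)] For $v\in\mathcal{V}$, the point $\mathbf{y}^0+v\mathbf{w}$ is a prime vector in $[Y,2Y]^b$ congruent to $\mathbf{r}$ modulo $W$.
\item[(ii)] We have $|c_l|\asymp Y^{d-l}$ for $1\leq l\leq d$.
\item[(iii)] We have $|g(v)-g(v')|\gg Y^{d-1}|v-v'|$ for $v,v'\in\mathcal{V}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\mathbf{w}\in\mathbb{Z}^b$ with $G(\mathbf{w})\neq0$. For $1\leq l\leq d$ the form $(\mathbf{w}\cdot\nabla)^lG$ is non-zero, because its value at $\mathbf{w}$ is $G(\mathbf{w})\,d!/(d-l)!$. Fix a closed cube $\mathfrak{B}\subseteq(1,2)^b$ of positive volume on which none of these forms has a zero.

By the prime number theorem in arithmetic progressions, $Y\mathfrak{B}$ contains $\gg(Y/\log Y)^b$ prime vectors congruent to $\mathbf{r}$. It meets $O(Y^{b-1})$ cosets of $\mathbb{Z}\mathbf{w}$ in $\mathbb{Z}^b$, each in a progression with $O(Y)$ terms. Its integer points are therefore covered by $O(Y^b/L)$ progressions $\{\mathbf{y}^0+v\mathbf{w}:0\leq v\leq L\}$ with $\mathbf{y}^0\in Y\mathfrak{B}$. One of these contains $\gg L(\log Y)^{-b}$ of our prime vectors, and we let $\mathcal{V}$ be the set of the corresponding $v$.

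This gives (i). Part (ii) follows from $l!\,c_l=(\mathbf{w}\cdot\nabla)^lG(\mathbf{y}^0)$ and homogeneity. Part (iii) follows from the mean value theorem, since $Y\mathfrak{B}$ is convex.
\end{proof}

Put $s=D(D+1)/2$. We use the main conjecture in Vinogradov's mean value theorem, proved by T. D. Wooley \cite{W3} and by J. Bourgain, C. Demeter and L. Guth \cite{BDG}. By orthogonality it implies that, uniformly in $h_1,\ldots,h_D$, the system
\begin{equation}\label{vmvt}
\sum_{i=1}^s(v_i^l-v_{s+i}^l)=h_l\qquad(1\leq l\leq D)
\end{equation}
has $O(L^{s+\varepsilon})$ solutions in integers $0\leq v_i\leq L$.

\begin{lem}\label{localmean}
Let $g$ and $\mathcal{V}$ be as in Lemma \ref{segment} with $L=Y^{1/2}$. Let $I$ be an interval of length $O(Y^{d-(D+1)/2})$. Then the proportion of $\mathbf{v}\in\mathcal{V}^{2s}$ with
$$
\sum_{i=1}^s\big(g(v_i)-g(v_{s+i})\big)\in I
$$
is $O(Y^{-D/2+\varepsilon})$, uniformly in the position of $I$.
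\end{lem}

\begin{proof}
Define $h_l$ by (\ref{vmvt}) for all $1\leq l\leq d$. The condition reads $\sum_lc_lh_l\in I$, and Lemma \ref{segment}(ii) gives $c_lh_l\ll Y^{d-l/2}$.

Let $1\leq l\leq D$, and suppose that $h_1,\ldots,h_{l-1}$ are given. Then $c_lh_l$ is confined to an interval of length $O(Y^{d-(l+1)/2})$. As $|c_l|\gg Y^{d-l}$, there are $O(L^{l-1})$ choices for $h_l$. Hence there are $O(L^{D(D-1)/2})$ choices for $(h_1,\ldots,h_D)$, and the number of $\mathbf{v}$ is
$$
\ll L^{D(D-1)/2+s+\varepsilon}=L^{2s-D+\varepsilon}.
$$
The result follows since $|\mathcal{V}|\gg L^{1-\varepsilon}$.
\end{proof}

We now choose the ranges of the variables. Let
$$
X=\frac{P}{\log P},\qquad Y=X^{\frac{2d}{4d-1}},\qquad M=X^{\frac{2d-1}{4d-1}},\qquad\lambda=1-\frac{D}{2d-1}.
$$
Since $d\geq3$, we have
\begin{equation}\label{sizes}
MY=X,\qquad M^d=Y^{d-1/2},\qquad Y\leq P^{6/11},\qquad M\geq X^{5/11}.
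\end{equation}
We divide the indices into three groups and set
$$
\begin{array}{lll}
Y_j=Y^{\lambda^{j-1}},&L_j=Y_j^{1/2}&(1\leq j\leq t),\\[2pt]
Y_j=X^{(1-1/d)^{j-t-1}},&L_j=Y_j&(t<j\leq t+u),\\[2pt]
Y_j=X^{(1-1/d)^{j-t-u-1}},&L_j=Y_j&(t+u<j\leq k).
\end{array}
$$
Let $g_j$ and $\mathcal{V}_j$ be given by Lemma \ref{segment} applied to $G_j,\mathbf{r}_j,Y_j,L_j$. Let $\mathcal{M}$ be the set of primes $m\in(M,2M]$ with $m\equiv1\pmod W$, so that $|\mathcal{M}|\gg M/\log M$. We define
$$
S_j(\alpha)=\frac1{|\mathcal{V}_j|}\sum_{v\in\mathcal{V}_j}e(\alpha g_j(v)),\qquad
B=\prod_{j\leq t}S_j,\qquad
T(\alpha)=\frac1{|\mathcal{M}|}\sum_{m\in\mathcal{M}}B(\alpha m^d),
$$
and, with $P_i=\xi_iP/\sqrt2$,
$$
U_1=\prod_{t<j\leq t+u}S_j,\qquad U_2=\prod_{t+u<j\leq k}S_j,\qquad
f_i(\alpha)=\sum_{P_i<p\leq2P_i}e(\alpha a_ip^d).
$$
Put $f=f_1\cdots f_5$ and
\begin{equation}\label{defR}
\mathcal{R}(N)=\int_0^1f(\alpha)T(\alpha)U_1(\alpha)U_2(\alpha)e(-\alpha N)\,d\alpha.
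\end{equation}
By orthogonality, $\mathcal{R}(N)$ counts certain prime solutions of (\ref{globaleq}), with a positive weight. It suffices to show that $\mathcal{R}(N)\neq0$.

Let $\mathfrak{M}(Q)$ be the set of $\alpha\in\mathbb{R}/\mathbb{Z}$ for which there are coprime integers $a,q$ with $1\leq q\leq Q$ and $|q\alpha-a|\leq QP^{-d}$. The \emph{major arcs} are $\mathfrak{M}=\mathfrak{M}(P^{2/5})$, and the \emph{minor arcs} $\mathfrak{m}$ are their complement. For large $P$ the arcs in $\mathfrak{M}$ around distinct fractions are disjoint.

\section{The minor arcs estimate}\label{secminor}

We begin with two mean value estimates.

\begin{lem}\label{meanU}
For $i=1,2$ we have $\int_0^1|U_i(\alpha)|^2\,d\alpha\ll P^{-d+1/(100D^2)+\varepsilon}$.
\end{lem}

\begin{proof}
The integral is the proportion of choices $v_j,v_j'\in\mathcal{V}_j$ with $\sum_j(g_j(v_j)-g_j(v_j'))=0$, where $j$ runs over the relevant group of indices. Fix all the $v_j'$, and choose the $v_j$ in increasing order of $j$. The terms after the $j$-th, if there are any, contribute $O(Y_{j+1}^d)=O(Y_j^{d-1})$. By Lemma \ref{segment}(iii) there are thus $O(1)$ choices at each step. Since the group has at least $u$ indices, the integral is
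$$
\ll\prod_j|\mathcal{V}_j|^{-1}\ll P^\varepsilon X^{-d+d(1-1/d)^u}.
$$
Finally $d(1-1/d)^u\leq de^{-u/d}\leq1/(100D^2)$ by (\ref{tu}).
\end{proof}

\begin{lem}\label{meanB}
We have $\int_0^1|B(\beta)|^{2s}\,d\beta\ll M^{-d}Y^{1/100}P^\varepsilon$.
\end{lem}

\begin{proof}
The integral is the probability that $\Delta_1+\cdots+\Delta_t=0$, where
$$
\Delta_j=\sum_{i=1}^s\big(g_j(v_{j,i})-g_j(v_{j,s+i})\big)
$$
and the $v_{j,i}\in\mathcal{V}_j$ are independent and uniformly distributed. By Lemma \ref{segment}(ii) we have $\Delta_j\ll Y_j^{d-1/2}$. Since $\lambda(d-\frac12)=d-\frac{D+1}2$, it follows that
$$
\Delta_{j+1}+\cdots+\Delta_t\ll Y_j^{d-(D+1)/2}.
$$
Thus, given $\Delta_1,\ldots,\Delta_{j-1}$, the value $\Delta_j$ must lie in an interval of length $O(Y_j^{d-(D+1)/2})$. Applying Lemma \ref{localmean} for $j=1,\ldots,t$ in turn, we see that the probability is
$$
\ll P^\varepsilon\prod_{j=1}^tY_j^{-D/2}=P^\varepsilon\,Y^{-(d-1/2)(1-\lambda^t)}.
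$$
Now use (\ref{sizes}) and the inequality $\lambda^t\leq e^{-tD/(2d)}\leq1/(100d)$.
\end{proof}

Next we show that the points $\alpha m^d$ do not cluster when $\alpha$ lies on the minor arcs. Put $\delta=\frac14(2M)^{-d}$.

\begin{lem}\label{spacing}
Let $\alpha\in\mathfrak{m}$ and $m\in\mathcal{M}$. The number of $m'\in\mathcal{M}$ with $\|\alpha(m^d-m'^d)\|\leq\delta$ is $O(MP^{-1/20+\varepsilon})$.
\end{lem}

\begin{proof}
By Dirichlet's theorem we may write $\alpha=a/q+\theta$ with $\gcd(a,q)=1$,
$$
1\leq q\leq2(2M)^d\qquad\text{and}\qquad|\theta|\leq\frac{1}{2q(2M)^d}.
$$
Let $m'$ be counted, and put $h=m^d-m'^d$. Then $|\theta h|<1/(2q)$ and $\delta\leq1/(2q)$, so $\|ah/q\|<1/q$. Consequently
\begin{equation}\label{two}
q\mid h\qquad\text{and}\qquad|\theta h|\leq\delta.
\end{equation}

Suppose first that $q>P^{1/20}$. If $m\mid q$, then (\ref{two}) forces $m'=m$. Otherwise $m'$ lies in one of at most $2d^{\omega(q)}\ll P^\varepsilon$ classes modulo $q$, where $\omega(q)$ is the number of prime divisors of $q$. This leaves $O(P^\varepsilon(1+M/q))$ possibilities, which is acceptable.

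Suppose next that $q\leq P^{1/20}$. Since $\alpha\notin\mathfrak{M}$, we have $|\theta|>P^{7/20-d}$. By (\ref{sizes}),
$$
|\theta|M^{2d}=|\theta|X^dY^{-1/2}\geq P^{7/20-3/11}(\log P)^{-d}\geq P^{1/20}.
$$
As $|h|\geq M^{d-1}|m-m'|$, the second condition in (\ref{two}) gives $|m-m'|\leq MP^{-1/20}$.
\end{proof}

\begin{lem}\label{weyl}
For $\alpha\in\mathfrak{m}$ we have $T(\alpha)\ll P^{-1/(50D^2)}$.
\end{lem}

\begin{proof}
We use the large sieve inequality in the following form (see \cite[Chapter 2]{M}). Let $S$ be a trigonometric polynomial whose frequencies lie in an interval of length $V$. Let $\beta_1,\beta_2,\ldots$ be finitely many real numbers such that each of them is within $\delta$, modulo $1$, of at most $K$ of them. Then
$$
\sum_i|S(\beta_i)|^2\ll K(V+\delta^{-1})\int_0^1|S(\beta)|^2\,d\beta.
$$

We take $S=B^s$. For $j\leq t$ and $v\in\mathcal{V}_j$ we have $g_j(v)-g_j(0)\ll Y^{d-1/2}=M^d$, so we may take $V\ll M^d$. By H\"older's inequality and Lemmas \ref{meanB} and \ref{spacing},
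$$
|T(\alpha)|^{2s}\leq\frac1{|\mathcal{M}|}\sum_{m\in\mathcal{M}}|B(\alpha m^d)|^{2s}\ll P^{-1/20+\varepsilon}Y^{1/100}\ll P^{-1/25}.
$$
The result follows because $2s\leq2D^2$.
\end{proof}

Combining the trivial bound $f\ll P^5$ with Lemmas \ref{meanU} and \ref{weyl} and the Cauchy--Schwarz inequality, we obtain the following.

\begin{prop}\label{minor}
We have
$$
\int_{\mathfrak{m}}|f(\alpha)T(\alpha)U_1(\alpha)U_2(\alpha)|\,d\alpha\ll P^{5-d-1/(100D^2)+\varepsilon}.
$$
\end{prop}

\section{The major arcs estimate}\label{secmajor}

Only the five variables $z_i$ take part in the analysis on $\mathfrak{M}$. We need an estimate of A. V. Kumchev.

\begin{lem}\cite[Theorem 2]{K}\label{kumchev}
Suppose that $1\leq q\leq Q\leq Z$, $\gcd(a,q)=1$ and $|q\alpha-a|<QZ^{-d}$. Then
$$
\sum_{Z<p\leq2Z}e(\alpha p^d)\ll Q^{1/2}Z^{11/20+\varepsilon}+\frac{q^\varepsilon Z(\log Z)^c}{(q+Z^d|q\alpha-a|)^{1/2}},
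$$
where $c>0$ depends at most on $d$.
\end{lem}

Let
$$
S(q,a)=\sum_{\substack{1\leq r\leq q\\ \gcd(r,q)=1}}e(ar^d/q),\qquad
I_i(\beta)=\int_{P_i}^{2P_i}\frac{e(\beta a_i\gamma^d)}{\log\gamma}\,d\gamma.
$$
For $\nu\in\mathbb{Z}$ we put
$$
A(q,\nu)=\frac1{\phi(q)^5}\sum_{\substack{1\leq a\leq q\\ \gcd(a,q)=1}}e(-a\nu/q)\prod_{i=1}^5S(q,aa_i),
$$
and we define the \emph{singular series} and the \emph{singular integral} by
$$
\mathfrak{S}(\nu)=\sum_{q=1}^\infty A(q,\nu),\qquad J(\nu)=\int_{\mathbb{R}}e(-\beta\nu)\prod_{i=1}^5I_i(\beta)\,d\beta.
$$
Hua's bound \cite[Lemma 8.5]{H} states that $S(q,a)\ll q^{1/2+\varepsilon}$ when $\gcd(a,q)=1$. From this and from integration by parts we have
\begin{equation}\label{AI}
A(q,\nu)\ll q^{-4/3},\qquad I_i(\beta)\ll P(1+P^d|\beta|)^{-1},
\end{equation}
uniformly in $\nu$. In particular $\mathfrak{S}(\nu)$ and $J(\nu)$ converge absolutely.

\begin{lem}\label{majorasymp}
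Uniformly in $\nu\in\mathbb{Z}$, we have
$$
\int_{\mathfrak{M}}f(\alpha)e(-\alpha\nu)\,d\alpha=\mathfrak{S}(\nu)J(\nu)+O\big(P^{5-d}(\log P)^{-6}\big).
$$
\end{lem}

\begin{proof}
For $\alpha$ on the major arc around $a/q$, put $\Psi=q+P^d|q\alpha-a|\leq2P^{2/5}$. We apply Lemma \ref{kumchev} to $a_i\alpha$, with $Z=P_i$, with $Q$ a large constant multiple of $P^{2/5}$, and with the fraction $a_ia/q$ written in lowest terms. This gives
$$
f_i(\alpha)\ll P^{3/4+\varepsilon}+P(\log P)^c\,\Psi^{-1/2+\varepsilon}\ll P(\log P)^c\,\Psi^{-9/20}.
$$
The set $\mathfrak{M}(2R)$ has measure $O(R^2P^{-d})$, and $\Psi>R$ on $\mathfrak{M}\setminus\mathfrak{M}(R)$. Let $R_0=(\log P)^{20c+24}$. Summing over dyadic values $R\geq R_0$, we find that
$$
\int_{\mathfrak{M}\setminus\mathfrak{M}(R_0)}|f(\alpha)|\,d\alpha\ll P^{5-d}(\log P)^{5c}R_0^{-1/4}=P^{5-d}(\log P)^{-6}.
$$

On $\mathfrak{M}(R_0)$, the Siegel--Walfisz theorem and partial summation give
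$$
f_i(a/q+\beta)=\frac{S(q,aa_i)}{\phi(q)}I_i(\beta)+O\big(P\exp(-c'\sqrt{\log P})\big)
$$
for some $c'>0$. We multiply these formulae and integrate. We then extend the integrals over $\beta$ to $\mathbb{R}$, and the sum over $q$ to infinity. By (\ref{AI}), the cost of these extensions is
$$
\ll P^{5-d}\Big(\sum_{q\leq R_0}q^{-4/3}(q/R_0)^4+\sum_{q>R_0}q^{-4/3}\Big)\ll P^{5-d}R_0^{-1/3},
$$
which is acceptable.
\end{proof}

By Fourier inversion, $J$ is the continuous density of the image of the measure $\prod_i d\gamma_i/\log\gamma_i$ on $\prod_i[P_i,2P_i]$ under the map $\boldsymbol{\gamma}\mapsto\sum_ia_i\gamma_i^d$. Suppose that $\nu P^{-d}$ is sufficiently close to $\kappa$, and that $\gamma_i/P$ lies in a sufficiently small fixed neighbourhood of $\xi_i$ for $2\leq i\leq5$. Then $\sum_ia_i\gamma_i^d=\nu$ has a solution $\gamma_1\in(P_1,2P_1)$, at which the derivative in $\gamma_1$ has size $\asymp P^{d-1}$. Therefore
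\begin{equation}\label{Jlower}
J(\nu)\gg P^{5-d}(\log P)^{-5}\qquad\text{whenever }|\nu-N|\leq P^d/\log P.
\end{equation}

\subsection{Singular series}

\begin{lem}\label{series}
There is a positive integer $W$, depending only on $d$ and $a_1,\ldots,a_5$, such that $\mathfrak{S}(\nu)\gg1$ for all $\nu$ for which $\sum_ia_iz_i^d\equiv\nu\pmod W$ has a unit solution.
\end{lem}

\begin{proof}
The function $A(q,\nu)$ is multiplicative in $q$, so $\mathfrak{S}(\nu)=\prod_p\mu(p)$ with $\mu(p)=\sum_{l\geq0}A(p^l,\nu)$. By orthogonality,
$$
\mu(p)=\lim_{l\to\infty}\frac{p^l\rho(p^l)}{\phi(p^l)^5},
$$
where $\rho(p^l)$ is the number of unit solutions of $\sum_ia_iz_i^d\equiv\nu\pmod{p^l}$. By (\ref{AI}) we have $\mu(p)=1+O(p^{-4/3})$, with a constant depending only on $d$ and the $a_i$. Hence there is $p_1$, independent of $\nu$, with $\prod_{p>p_1}\mu(p)\geq1/2$.

Put $l_p=2\operatorname{ord}_p(da_1)+1$ and $W=\prod_{p\leq p_1}p^{l_p}$. Take a unit solution $\mathbf{z}$ modulo $W$, and let $p\leq p_1$. By Hensel's lemma, any lifts of $z_2,\ldots,z_5$ from $\mathbb{Z}/p^{l_p}\mathbb{Z}$ to $\mathbb{Z}_p$ can be completed to a unit solution over $\mathbb{Z}_p$. Thus $\rho(p^l)\geq p^{4(l-l_p)}$ for $l\geq l_p$, and $\mu(p)\geq p^{-4l_p}$. We conclude that $\mathfrak{S}(\nu)\geq\frac12W^{-4}$.
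\end{proof}

\begin{prop}\label{major}
We have
$$
\operatorname{Re}\int_{\mathfrak{M}}f(\alpha)T(\alpha)U_1(\alpha)U_2(\alpha)e(-\alpha N)\,d\alpha\gg P^{5-d}(\log P)^{-5}.
$$
\end{prop}

\begin{proof}
On expanding $TU_1U_2$, the integral becomes the average of $\int_{\mathfrak{M}}f(\alpha)e(-\alpha\nu)\,d\alpha$ over $m\in\mathcal{M}$ and $v_j\in\mathcal{V}_j$, where
$$
\nu=N-m^d\sum_{j\leq t}g_j(v_j)-\sum_{j>t}g_j(v_j).
$$
Each such $\nu$ satisfies $\nu-N\ll X^d$, so (\ref{Jlower}) applies. Since $m\equiv1\pmod W$, Lemma \ref{segment}(i) shows that $\nu$ is congruent to the right hand side of (\ref{modW}). Hence Lemma \ref{series} applies too, and the result follows from Lemma \ref{majorasymp}.
\end{proof}

By (\ref{defR}) and Propositions \ref{minor} and \ref{major}, we have $\mathcal{R}(N)\gg P^{5-d}(\log P)^{-5}$. This proves Theorem \ref{general}.

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{secfinal}

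In the proofs of Theorems \ref{thmA} and \ref{thmB} we take $D=\lceil\log d\rceil$ and $k=n-5$. By (\ref{tu}) we have
$$
t=O(d),\qquad n(d,D)=2d\log d+4d\log\log d+O(d),
$$
with absolute implicit constants. Thus (\ref{nbound}) implies $k\geq t+2u$. It remains to verify the local hypothesis of Theorem \ref{general}, and we start with the large primes.

\begin{lem}\label{largep}
Let $G_1,\ldots,G_5$ be non-zero integral forms of degree $d$ in disjoint sets of variables. There is $p_0>d+1$ such that, for all primes $p>p_0$ and all $\nu\in\mathbb{Z}_p$, the equation $\sum_jG_j(\mathbf{y}_j)=\nu$ has a unit solution over $\mathbb{Z}_p$.
\end{lem}

\begin{proof}
For large $p$ each $G_j$ is non-zero modulo $p$ and has degree less than $p-1$. So there is a vector of units $\mathbf{c}_j$ with $p\nmid G_j(\mathbf{c}_j)$. Put $\mathbf{y}_j=w_j\mathbf{c}_j$. Since $|S(p,a)|\leq d\sqrt p$ for $p\nmid a$, the congruence $\sum_jG_j(\mathbf{c}_j)w_j^d\equiv\nu\pmod p$ has at least $(p-1)^5/p-d^5p^{5/2}$ unit solutions. This is positive for large $p$, and any unit solution lifts to $\mathbb{Z}_p$ by Hensel's lemma.
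\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By ($\star$) the form $F$ takes both signs on the positive orthant. Hence some part takes a positive value there, and some part takes a negative value. As every part is non-zero and $n\geq2$, these two parts can be chosen distinct. After relabelling, there are non-empty open cones $\mathcal{C}_1,\ldots,\mathcal{C}_5$ in the respective positive orthants such that $F_i$ has no zero on $\mathcal{C}_i$, with $F_1>0$ on $\mathcal{C}_1$ and $F_2<0$ on $\mathcal{C}_2$. Let $p_0$ be given by Lemma \ref{largep} for $F_6,\ldots,F_{10}$.

Let $p\leq p_0$. We claim that $F=0$ has a unit solution $\mathbf{x}^{(p)}$ over $\mathbb{Z}_p$ with $F_i(\mathbf{x}_i^{(p)})\neq0$ for all $i$. Start from a non-singular unit solution $\mathbf{x}$, and choose $i_0$ with $\nabla F_{i_0}(\mathbf{x}_{i_0})\neq\mathbf{0}$. Move each $\mathbf{x}_i$ with $i\neq i_0$ slightly so that $F_i(\mathbf{x}_i)\neq0$. By the $p$-adic implicit function theorem, a small change of $\mathbf{x}_{i_0}$ restores the equation. By Euler's identity the parts with $i\neq i_0$ now have non-zero gradient. We may therefore move $\mathbf{x}_{i_0}$ so that $F_{i_0}(\mathbf{x}_{i_0})\neq0$, and restore the equation by a small change in another part. This proves the claim.

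By the prime number theorem in arithmetic progressions, each $\mathcal{C}_i$ contains prime vectors which are arbitrarily close to $\mathbf{x}_i^{(p)}$ for all $p\leq p_0$ simultaneously. The $d$-th powers of units form an open subgroup of $\mathbb{Z}_p^\times$. So we can fix prime vectors $\mathbf{c}_i\in\mathcal{C}_i$ such that, with $a_i=F_i(\mathbf{c}_i)$, the ratio $F_i(\mathbf{x}_i^{(p)})/a_i$ is the $d$-th power of a unit for all $i\leq5$ and $p\leq p_0$. Fix also a prime $\ell>p_0$, and put
$$
G_j=F_{5+j}\quad(1\leq j\leq t),\qquad G_j=\ell^dF_{5+j}\quad(t<j\leq k).
$$

With these choices, (\ref{localeq}) with $N=0$ has a unit solution over every $\mathbb{Z}_p$. For $p\leq p_0$ it is obtained from $\mathbf{x}^{(p)}$. For $p>p_0$ we apply Lemma \ref{largep} to $G_1,\ldots,G_5$, setting all other variables equal to $1$. Since $a_1>0>a_2$, we can choose the $\xi_i$ so that $\kappa=0$. For every large $P$, Theorem \ref{general} now yields the zero
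$$
(z_1\mathbf{c}_1,\ldots,z_5\mathbf{c}_5,\ m\mathbf{y}_1,\ldots,m\mathbf{y}_t,\ \ell\mathbf{y}_{t+1},\ldots,\ell\mathbf{y}_k)
$$
of $F$. All of its coordinates are semiprimes. As $z_1\asymp P$, we obtain infinitely many such zeros.
\end{proof}

For a prime $p$ let $\tau=\operatorname{ord}_p d$. Put $\gamma(p)=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma(p)=\tau+1$ otherwise. Since $d\geq3$, we have $\gamma(p)\leq d$. We use the following classical facts.
\begin{enumerate}
\item[(a)] A unit of $\mathbb{Z}_p$ which is a $d$-th power modulo $p^{\gamma(p)}$ is a $d$-th power in $\mathbb{Z}_p$ \cite[Lemma 2.13]{V}.
\item[(b)] If $(p-1)\mid d$, then the $d$-th power of every unit is $1$ modulo $p^{\gamma(p)}$.
\item[(c)] If $(p-1)\nmid d$ and $n\geq3d$, then every element of $\mathbb{Z}_p$ is a sum of $n$ $d$-th powers of units.
\end{enumerate}
To see (c), note that the $d$-th powers of units modulo $p^{\gamma(p)}$ form a group of order $w=(p-1)/\gcd(d,p-1)\geq2$, whose elements are distinct modulo $p$. By the Cauchy--Davenport--Chowla theorem \cite[Lemma 2.14]{V}, its $n$-fold sumset has at least $\min\{p^{\gamma(p)},n(w-1)\}$ elements. Since $p^{\gamma(p)}\leq\frac32dw\leq3d(w-1)$, we obtain (c) from (a).

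\begin{proof}[Proof of Theorem \ref{thmB}]
Let $N$ be large. For each prime $p$ with $(p-1)\mid d$, choose $0\leq n_p<p^{\gamma(p)}$ with $n-n_p\equiv N\pmod{p^{\gamma(p)}}$. For these primes $p^\tau(p-1)$ divides $d$, and each divisor of $d$ arises in this way from at most two primes. Hence
$$
\sum_pn_p\leq4\sum_pp^\tau(p-1)\leq8\sum_{h\mid d}h\ll d\log\log d.
$$
So $\sum_pn_p\leq n-t$ when $C$ is large enough.

Let $p_0$ be given by Lemma \ref{largep} for a sum of five $d$-th powers, and fix a prime $\ell>p_0$. Form a list of primes $\ell_1,\ldots,\ell_{n-t}$ in which each $p$ with $(p-1)\mid d$ occurs $n_p$ times and the remaining entries equal $\ell$. We claim that
\begin{equation}\label{waring}
\sum_{i=1}^{n-t}\ell_i^dz_i^d+\sum_{j=1}^ty_j^d=N
\end{equation}
has a unit solution over every $\mathbb{Z}_p$.

If $p>p_0$, this follows from Lemma \ref{largep} applied to $y_1^d,\ldots,y_5^d$. If $p\leq p_0$ and $(p-1)\nmid d$, then all the $\ell_i$ are units and (c) applies. If $(p-1)\mid d$, we set every variable equal to $1$. By (b) the left hand side is then congruent to $n-n_p\equiv N$ modulo $p^{\gamma(p)}$, and by (a) we can adjust $y_1$ to obtain equality. This proves the claim.

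Equation (\ref{waring}) has the shape (\ref{localeq}), and for given $d$ and $n$ only finitely many lists $(\ell_i)$ occur. We apply Theorem \ref{general} with $\xi_i=1$ and $P=(N/\kappa)^{1/d}$. For all large $N$ we obtain primes $m,z_i,y_j$ with
$$
N=\sum_{i=1}^{n-t}(\ell_iz_i)^d+\sum_{j=1}^t(my_j)^d,
$$
as required.
\end{proof}

For diagonal equations the auxiliary factors $\mathbf{c}_i$, $\ell$ and $\ell_i$ can be left out, and then most coordinates are prime.

\begin{thm}\label{thmC}
Let $d\geq3$ and $1\leq D\leq d$, let $t$ and $n(d,D)$ be as in (\ref{tu}), and let $n\geq n(d,D)$.
\begin{enumerate}
\item[(i)] Let $a_1,\ldots,a_n$ be non-zero integers such that $a_1x_1^d+\cdots+a_nx_n^d$ satisfies \textnormal{($\star$)}. Then this form has infinitely many zeros with $n-t$ prime coordinates and $t$ semiprime coordinates.
\item[(ii)] Every sufficiently large $N$ with
\begin{equation}\label{cong}
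N\equiv n\pmod{p^{\gamma(p)}}\qquad\text{for all primes $p$ with }(p-1)\mid d
\end{equation}
is the sum of the $d$-th powers of $n-t$ primes and $t$ semiprimes.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), relabel so that $a_1>0>a_2$, and apply Theorem \ref{general} with $G_j(y)=a_{5+j}y^d$ and $\kappa=0$. For (ii), the facts (a)--(c) and (\ref{cong}) show that $N$ is a sum of $n$ $d$-th powers of units in every $\mathbb{Z}_p$. We apply Theorem \ref{general} with $a_i=\xi_i=1$ and $G_j(y)=y^d$.
\end{proof}

The choice $D=\lceil(\log d)^2\rceil$ gives $n(d,D)=(2+o(1))d\log d$ and $t=O(d/\log d)$, as stated in the introduction.

\end{document}
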